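\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\seq}{\subseteq}
\newcommand{\eq}{\mathrm{eq}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\cb}{cb}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Th}{Th}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\clqed}{\hfill$\dashv_{\text{\scriptsize claim}}$}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
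\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Subsets of stable structures are weakly benign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a stable structure and let $A$ be an arbitrary subset of $M$. We prove that two tuples with the same strong type over $A$ have the same type over $A$ in the expansion of $M$ by a predicate for $A$. This was conjectured by Baizhanov, Baldwin and Shelah, who proved it when $M$ is superstable. More precisely, we show that a saturated pair $(M,A)$ is determined up to elementary equivalence over $A$ by the dimensions of regular types, even though a stable theory may have types orthogonal to every regular type. As applications, we obtain a quantifier reduction for all elementary pairs of models of a stable theory, and we remove the smallness hypothesis from a theorem of Baldwin and Benedikt on permutations of indiscernible sets.
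\end{abstract}

\maketitle

\section{Introduction}

This article settles a conjecture about naming a subset of a stable structure. Let $M$ be an $L$-structure, let $A\seq M$, and let $(M,A)$ be the expansion of $M$ to $L_P=L\cup\{P\}$ in which $P$ names $A$. One would like to know whether $(M,A)$ can separate two tuples that look the same over $A$ in $M$. Following Baizhanov and Baldwin \cite{BaBa}, we call $A$ \emph{benign} in $M$ if tuples with the same $L$-type over $A$ have the same $L_P$-type over $A$. We call $A$ \emph{weakly benign} if the same conclusion holds for tuples with the same strong type over $A$. Shelah observed that an $\omega$-stable structure can have a subset which is not benign \cite[Lemma 0.3]{BBS}. This led to the following conjecture.

\begin{conjecture}[Baizhanov--Baldwin--Shelah {\cite[Conjecture 0.4]{BBS}}]\label{conj}
Every subset of a stable structure is weakly benign.
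\end{conjecture}

Some hypothesis on $M$ is needed. In $(\mathbb{Q},<)$, the elements $0$ and $1$ have the same strong type over the negative rationals, but only one of them is the least element of the complement.

Previous work on stable structures with a new predicate is of two kinds. The first restricts the way $A$ sits inside $M$, usually by a smallness assumption, which says roughly that all types over $A$ and a finite set are realized. This is the setting of Poizat's \emph{belles paires} \cite{Poizat}, of the work of Baldwin and Benedikt on indiscernible sets \cite{BB}, and of Casanovas and Ziegler \cite{CZ}. The second drops smallness and restricts the theory. Bouscaren \cite{Bouscaren} proved that elementary substructures of superstable structures are benign, and Baizhanov, Baldwin and Shelah \cite{BBS} proved Conjecture \ref{conj} for all subsets of superstable structures. For weakly minimal structures, Conant and Laskowski \cite{CL} obtained a stronger elimination result. To our knowledge, the conjecture has remained open for strictly stable theories, even when $A$ is an elementary substructure. We prove it in full.

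\begin{alphatheorem}\label{A}
Let $M$ be a stable structure, in a language of any size, and let $A\seq M$. If $\stp(a/A)=\stp(b/A)$, then $a$ and $b$ have the same type over $A$ in $(M,A)$. The same holds in every expansion of $(M,A)$ by relations on $A$.
\end{alphatheorem}

This is proved in Section \ref{sec:main}. It follows that $A$ is always stably embedded in $(M,A)$ (see Corollary \ref{cor:se}). We deduce Theorem \ref{A} from a comparison of two pairs. To a regular type which is non-orthogonal to $A$ we attach a dimension in $\mathbb{N}\cup\{\infty\}$, measuring how much of that type is realized in $M$ beyond $A$ (see Definitions \ref{def:dim} and \ref{def:pres}). These dimensions turn out to be the only invariants of $M$ over $A$.

\begin{alphatheorem}\label{B}
Let $T$ be a countable complete stable theory, and let $(M,A)$ and $(M',A')$ be $(2^{\aleph_0})^+$-saturated, where $M,M'\models T$. Let $\sigma\colon\acl^{\eq}(A)\to\acl^{\eq}(A')$ be an $L$-elementary bijection with $\sigma(A)=A'$. Then $\sigma$ is $L_P$-elementary if and only if it preserves dimensions.
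\end{alphatheorem}

See Theorem \ref{thm:main} for the full statement. The proof is a back-and-forth argument in two steps. In Section \ref{sec:reg}, we show that partial maps extend along regular types. That step is a reorganization of the weight computation in \cite[Section 2]{BBS}, and the idea of working with a partial map which is maximal with respect to forking also comes from \cite{BBS}. In a superstable theory nothing more is needed, because every proper extension of a model realizes a regular type. In a strictly stable theory, however, the type of the element $c$ that we wish to add may be orthogonal to all regular types.

The new step is carried out in Section \ref{sec:local}. We give up on reaching $c$ itself. Instead we show that, for each finite set $\Delta$ of formulas, finitely many regular steps reach \emph{some} element with the $\Delta$-type of $c$. This suffices because the pair is saturated. The regular types we use are limits, one formula at a time, of types dominated by the type of $c$. They need not be related to $c$ by forking, and it is again saturation of the pair which guarantees that they are realized.

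We now describe two applications, which are proved in Section \ref{sec:app}.

\subsection{Pairs of models}
An $L_P$-formula is \emph{bounded} if it consists of quantifiers over $P$ followed by an $L$-formula. Casanovas and Ziegler \cite{CZ} showed that every formula is equivalent to a bounded one when $A$ is small and $M$ does not have the finite cover property. This cannot hold for all elementary pairs, since such pairs would then be stable by \cite{CZ}, whereas a superstable theory with the dimensional order property has an unstable pair \cite{Bouscaren}. We show that only one new kind of formula is needed. Given an $L$-formula $\varphi(y,w,z)$, let $S_\varphi(z)$ be $\exists y\,\forall w\in P\,\varphi(y,w,z)$.

\begin{alphatheorem}\label{C}
Let $T$ be a complete stable theory. Every $L_P$-formula $\chi(x)$ is equivalent, in all pairs $(M,A)$ with $A\preceq M\models T$, to a single formula
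\[
Q_1z_1\in P\,\ldots\, Q_nz_n\in P\ \psi(x,z_1,\ldots,z_n),
\]
where $Q_i\in\{\forall,\exists\}$ and $\psi$ is a Boolean combination of $L$-formulas and of formulas $S_\varphi$ whose free variables are among $z_1,\ldots,z_n$.
\end{alphatheorem}

\subsection{Indiscernible sets}
Baldwin and Benedikt \cite{BB} proved that if $I$ is a small indiscernible set in a stable structure $M$, and $(M,I)$ is saturated, then every permutation of $I$ extends to an automorphism. We show that smallness plays no role.

\begin{alphatheorem}\label{D}
Let $I$ be an infinite indiscernible set in a stable structure $M$. Then every permutation of $I$ is elementary in $(M,I)$. If the language is countable and $(M,I)$ is uncountable and saturated, then every permutation of $I$ extends to an automorphism of $M$.
\end{alphatheorem}

\subsection*{Notation and conventions}
Our references for stability theory are \cite{Pillay} and \cite{Shelah}. We work in a monster model $\U=\U^{\eq}$ of a complete stable theory $T$, and identify a model $M$ with $M^{\eq}$. Types, forking and algebraic closure refer to $L$ unless we say otherwise. We write $\ol{X}$ for $\acl(X)$ and $XY$ for $X\cup Y$. A set is \emph{closed} if it is algebraically closed.

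\emph{In Sections \ref{sec:prelim}--\ref{sec:local}, $T$ is countable.} We set $\kappa=(2^{\aleph_0})^+$, and from now on \emph{small} means of size less than $\kappa$. An \emph{a-model} is an $\aleph_1$-saturated model. A global type is \emph{based on} $E$ if it does not fork over $E$ and its restriction to $E$ is stationary. Every global type is based on a countable set. Therefore, if $E$ is a countable subset of an a-model $D$, then every global type has an $E$-conjugate which is based on $D$. We use this freely. A global type is \emph{orthogonal to} a closed set $B$ if it is orthogonal to every global type based on $B$.

\section{Preliminaries on stable theories and pairs}\label{sec:prelim}

We first recall the standard facts on a-models and regular types that we need; see \cite[Chapters IV and V]{Shelah} and \cite[Chapter 1]{Pillay}. Recall that $Y$ \emph{dominates} $Z$ over $D$ if $X\ind_D Y$ implies $X\ind_D Z$ for all $X$.

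\begin{fact}\label{fact:amod}
Let $M$ and $D$ be a-models.
\begin{enumerate}[$(a)$]
\item For any $X\seq M$, there is an a-model $N$ with $X\seq N\preceq M$ which is $\aleph_1$-constructible over $X$. Every elementary map from $X$ into an a-model extends to a map from $N$ into that a-model, and $N$ is small if $X$ is. When $X=DY$ we denote such a model by $D[Y]$.
\item $Y$ dominates $D[Y]$ over $D$. If $a$ dominates $b$ over $D$, and $ab\ind_E D$ with $E\seq D$, then $a$ dominates $b$ over $E$.
\item Global types $p$ and $q$ based on $D$ are non-orthogonal if and only if $p|D$ and $q|D$ have realizations which are dependent over $D$.
\item Non-orthogonality is an equivalence relation on regular types. If $r$ and $r'$ are non-orthogonal regular types based on $D$, and $e\models r|D$, then $r'|D$ is realized in $D[e]$.
\item A regular type which is non-orthogonal to a closed set $B$ is non-orthogonal to each of its $B$-conjugates.
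\end{enumerate}
\end{fact}

Let $\Delta$ be a finite set of formulas $\varphi(x,y)$. The \emph{$\Delta$-part} of a type in $x$ is the set of instances of formulas in $\Delta$, and of their negations, that it contains. For a global type $p$, let $R_\Delta(p)<\omega$ be the Cantor--Bendixson rank of its $\Delta$-part in $S_\Delta(\U)$. Let $\cb_\Delta(p)$ be the canonical parameter of the definition of this $\Delta$-part. It lies in every closed set on which $p$ is based. The following is basic local stability \cite[Chapter 1]{Pillay}.

\begin{fact}\label{fact:local}
Let $p$ be a global type.
\begin{enumerate}[$(a)$]
\item If a global type $q$ agrees with $p$ on a closed set containing $\cb_\Delta(p)$ and $\cb_\Delta(q)$, then $p$ and $q$ have the same $\Delta$-part.
\item There is a formula $\chi\in p$ such that every global type containing $\chi$ either has the same $\Delta$-part as $p$ or has smaller $R_\Delta$-rank. If $p$ is based on an a-model $D$, then $\chi$ can be chosen over $D$.
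\end{enumerate}
\end{fact}

\emph{Until the end of Section \ref{sec:local}, we fix $\kappa$-saturated pairs $(M,A)$ and $(M',A')$ with $M,M'\preceq\U$, and an elementary bijection $\sigma\colon\ol{A}\to\ol{A'}$ with $\sigma(A)=A'$.} The set $A$ need not be small, so $M$ may omit types over it. The next lemma says that any such omission is local.

\begin{lemma}\label{lem:closed}
Let $D\seq M$ be small and closed, and let $p$ be a global type based on $D$. The realizations of $p|\ol{A}D$ in $M$ are defined by a partial $L_P$-type over $D$. If the $\Delta$-part of $p|\ol{A}D$ is realized in $M$ for every finite $\Delta$, then $p|\ol{A}D$ is realized in $M$.
\end{lemma}

\begin{proof}
For a formula $\varphi(x,w,u)$, let $d_p\varphi(w,u)$ be its $p$-definition, which is over $D$. Consider all formulas
\[
\forall w\in P\,\big(\varphi(x,w,d)\leftrightarrow d_p\varphi(w,d)\big),\qquad d\in D.
\]
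They say that $x$ realizes $p|AD$. Equivalently, $x$ realizes $p|D$ and is independent from $A$ over $D$, and this is the same as realizing $p|\ol{A}D$. The second statement follows by $\kappa$-saturation.
\end{proof}

\begin{definition}
Let $\F$ be the set of maps $f$ from a small subset of $M$ into $M'$ such that $f\cup\sigma$ is an elementary map. If $p$ is based on $\dom f$, we write $f(p)$ for the corresponding global type based on the image of $f$.
\end{definition}

Note that $\F$ is closed under unions of countable chains, and that any small subset of $\ol{A}$ can be added to the domain of a map in $\F$.

\begin{lemma}\label{lem:F}
Let $f\in\F$.
\begin{enumerate}[$(a)$]
\item $f$ extends to a map in $\F$ whose domain is an a-model.
\item Suppose $D=\dom f$ is an a-model and $p$ is based on $D$. If $e\in M$ realizes $p|\ol{A}D$ and $e'\in M'$ realizes $f(p)|\ol{A'}f(D)$, then $f\cup\{(e,e')\}$ extends to a map in $\F$ with domain $D[e]$.
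\end{enumerate}
\end{lemma}

\begin{proof}
Part $(a)$. By Fact \ref{fact:amod}$(a)$, $f\cup\sigma$ extends to an elementary map from an a-model $N\preceq M$ into $M'$. Restrict it to a small a-model containing $\dom f$.

Part $(b)$. Extend $f\cup\{(e,e')\}$ to an elementary map $g\colon D[e]\to M'$. By domination, $D[e]\ind_D\ol{A}$ and $g(D[e])\ind_{f(D)}\ol{A'}$. Since types over models are stationary, $g\cup\sigma$ is elementary.
\end{proof}

\section{Transfer of regular types}\label{sec:reg}

In this section we show that, if $\sigma$ preserves dimensions, then maps in $\F$ extend along regular types. As in \cite{BBS}, we count dimensions inside a simple type over $\ol{A}$.

\subsection{Weight}
Fix a regular global type $r$ and a countable closed set $B$ to which $r$ is non-orthogonal. In this subsection all base sets contain $B$. The type $\stp(a/X)$ is \emph{$r$-simple} if, for some $n<\omega$, there are a set $E\supseteq X$ on which $r$ is based, with $a\ind_X E$, and an $E$-independent $n$-tuple $\bar e$ of realizations of $r|E$, such that every extension of $\stp(a/E\bar e)$ is orthogonal to $r$. The least such $n$ is the \emph{$r$-weight} $w(a/X)$. The following can be found in \cite[Chapter 7, Section 1]{Pillay} and \cite[Section V.4]{Shelah}.

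\begin{fact}\label{fact:weight}$~$
\begin{enumerate}[$(a)$]
\item These notions depend only on the non-orthogonality class of $r$. In particular, they are invariant under automorphisms fixing $B$.
\item If $\stp(a/X)$ and $\stp(b/X)$ are $r$-simple and $X\seq Y$, then $\stp(ab/X)$ and $\stp(a/Y)$ are $r$-simple. We have $w(ab/X)=w(a/Xb)+w(b/X)$ and $w(a/Y)\leq w(a/X)$, with equality in the latter if $a\ind_X Y$.
\item If $r'$ is a regular type non-orthogonal to $r$ and based on $E$, $e\models r'|E$ and $E\seq X$, then $w(e/X)$ is $1$ if $e\ind_E X$, and $0$ otherwise.
\item There is an $r$-simple type $s\in S(B)$ of positive weight.
\end{enumerate}
\end{fact}

Fix $s$ as in part $(d)$, and write $s(X)$ for the set of its realizations in $X$. A \emph{witness} for $y\models s$ is a pair $(E,\bar e)$ such that:
\begin{enumerate}[$(i)$]
\item $E\supseteq B$ is countable and closed, and $y\ind_B E$;
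\item $\bar e$ is a finite tuple of realizations of $r'|E$, for some $B$-conjugate $r'$ of $r$ based on $E$;
\item $w(y/E\bar e)=w(\bar e/Ey)=0$.
\end{enumerate}
Witnesses exist. Indeed, take $E$ and $\bar e$ from the definition of $w(y/B)$. Then $(iii)$ holds by additivity, and we may replace $E$ by a countable closed subset of $\ol{E}$ over which $y\bar e$ is independent from $E$ and which contains $B$ and a base of $r$. By $(iii)$ and additivity, $w(y/X)=w(\bar e/X)$ for all $X\supseteq E$. Hence
\begin{equation}\label{eq:wit}
\text{for $X\supseteq E$,\quad $w(y/X)>0$ if and only if some $e_i$ realizes $r'|X$.}\tag{$\dagger$}
\end{equation}

\begin{lemma}\label{lem:realize}
Suppose $B\seq D\seq X\seq M$, where $D$ is an a-model on which $r$ is based. Then $r|X$ is realized in $M$ if and only if $w(y/X)>0$ for some $y\in s(M)$.
\end{lemma}

\begin{proof}
Suppose $e\in M$ realizes $r|X$. Take a witness $(E,\bar e)$ for some $y\models s$. Conjugating over $B$, we may assume $E\seq D$. By Fact \ref{fact:amod}$(d)$, $r'|D$ is realized in $D[e]\seq M$, and by domination this realization satisfies $r'|X$. Conjugating over $E$, we may assume that it is $e_1$ and that $y\bar e$ lies in $M$. Then $w(y/X)>0$ by \eqref{eq:wit}.

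Conversely, suppose $y\in s(M)$ and $w(y/X)>0$. Choose a countable $D_0$ with $B\seq D_0\seq D$ and $y\ind_{D_0}D$. Take a witness $(E_1,\bar e_1)$ for $y$, and let $E\seq D$ be a $B$-conjugate of $E_1$ with $E\ind_B D_0$. Then $E\ind_B y$. Since $s$ is stationary, $Ey\equiv_B E_1y$, and so there is a witness $(E,\bar e)$ for $y$ with $\bar e$ in $M$. By \eqref{eq:wit}, some $e_i$ realizes $r'|X$. Now $r|D$ is realized in $D[e_i]\seq M$, and by domination this realization satisfies $r|X$.
\end{proof}

Call an $L(B)$-formula $\theta(u,v)$ \emph{null} if $w(y/Bx)=0$ whenever $y\models s$ and $\theta(y,x)$ holds. The next lemma shows that having weight zero is an open condition.

\begin{lemma}\label{lem:open}
If $y\models s$ and $w(y/X)=0$, then $\theta(y,x)$ holds for some null formula $\theta$ and some finite tuple $x$ from $X$.
\end{lemma}

\begin{proof}
Take a witness $(E,\bar e)$ for $y$ with $E\bar e\ind_{By}X$. By \eqref{eq:wit}, no $e_i$ realizes $r'|EX$. So there are finite tuples $x\in X$ and $m\in E$, and formulas $\psi_i$, such that $\psi_i(e_i,x,m)$ holds and $\psi_i(t,x,m)\notin r'$. Conjoining $\psi_i$ with the negation of its $r'$-definition, and enlarging $m$, we may assume $\psi_i(t,x',m)\notin r'$ for all $x'$.

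By definability of types, there is an $L(B)$-formula $\theta(u,v)$ such that $\theta(y,x')$ holds if and only if some realization $\bar e'm'$ of $\tp(\bar em/By)$, independent from $x'$ over $By$, satisfies $\bigwedge_i\psi_i(e'_i,x',m')$. In particular, $\theta(y,x)$ holds.

To see that $\theta$ is null, suppose $y'\models s$ and $\theta(y',x')$ holds. Conjugating over $B$, we may assume $y'=y$. Then there is $(E',\bar e')\equiv_{By}(E,\bar e)$ such that $E'\bar e'\ind_{By}x'$ and each $e'_i$ forks with $x'$ over $E'$. This is a witness for $y$, so $w(y/E'x')=0$ by \eqref{eq:wit}. Since $E'\ind_B yx'$, we get $w(y/Bx')=0$.
\end{proof}

\subsection{Dimension}

\begin{definition}\label{def:dim}
A \textbf{gauge} over $A$ is a pair $(r,s)$ as above, with $B\seq\ol{A}$. For $X\seq M$, we set
\[
\dim_{r,s}(X/A)=\sup\{w(\bar y/\ol{A}):\bar y\text{ a finite tuple from }s(X)\}\in\mathbb{N}\cup\{\infty\}.
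\]
\end{definition}

By Fact \ref{fact:weight}$(d)$, every regular type which is non-orthogonal to $\ol{A}$ belongs to a gauge. Extending $\sigma$ to an automorphism of $\U$, we obtain a gauge $(\sigma r,\sigma s)$ over $A'$. By Facts \ref{fact:amod}$(e)$ and \ref{fact:weight}$(a)$, the resulting dimensions do not depend on the extension.

\begin{definition}\label{def:pres}
The map $\sigma$ \textbf{preserves dimensions} if every regular type $r$ which is non-orthogonal to $\ol{A}$ belongs to some gauge $(r,s)$ such that $\dim_{r,s}(M/A)=\dim_{\sigma r,\sigma s}(M'/A')$.
\end{definition}

\begin{lemma}\label{lem:infinite}
If $\dim_{r,s}(M/A)=\infty$ and $X\seq M$ is small, then $w(y/\ol{A}X)>0$ for some $y\in s(M)$.
\end{lemma}

\begin{proof}
By additivity, there is a sequence $(y_i)_{i<\omega}$ in $s(M)$ with $w(y_i/\ol{A}y_{<i})>0$ for all $i$. Consider the partial $L_P$-type over $B$, in variables $(u_i)_{i<\kappa}$, which says that each $u_i$ realizes $s$, and that $\neg\theta(u_i,v)$ holds for every null $\theta$ and every tuple $v$ from $B\cup P\cup\{u_j:j<i\}$. Our sequence shows that it is finitely satisfiable. So it is realized in $M$, say by $(y_i)_{i<\kappa}$. By Lemma \ref{lem:open}, $w(y_i/\ol{A}y_{<i})>0$ for all $i<\kappa$. Since $X$ is small and $\kappa$ is regular, local character gives some $i<\kappa$ such that $X\ind_{\ol{A}y_{<i}}y_i$. Then $w(y_i/\ol{A}X)\geq w(y_i/\ol{A}Xy_{<i})>0$.
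\end{proof}

\begin{proposition}\label{prop:transfer}
Assume $\sigma$ preserves dimensions. Let $f\in\F$, suppose $D=\dom f$ is an a-model, and let $r$ be a regular type based on $D$. If $r|\ol{A}D$ is realized in $M$, then $f(r)|\ol{A'}f(D)$ is realized in $M'$.
\end{proposition}

\begin{proof}
Let $D'=f(D)$ and $r'=f(r)$. Suppose first that $r$ is orthogonal to $\ol{A}$, so that $r'$ is orthogonal to $\ol{A'}$. Choose a small closed $C\seq\ol{A'}$ with $D'\ind_C\ol{A'}$, and let $e'\in M'$ realize $r'|CD'$. For any tuple $a$ from $\ol{A'}$, the type $\tp(a/CD')$ is a nonforking extension of $\tp(a/C)$, and so is orthogonal to $r'$. Thus $e'\ind_{CD'}\ol{A'}$, as required.

Now suppose $r$ is non-orthogonal to $\ol{A}$. Choose a gauge $(r,s)$ as in Definition \ref{def:pres}, and set $s'=\sigma s$. Then $(r',s')$ is a gauge over $A'$, and
\[
\dim_{r,s}(M/A)=\dim_{r',s'}(M'/A').
\]
If this dimension is infinite, let $D''\preceq M'$ be a small a-model containing $D'$ and the domain of $s'$. By Lemmas \ref{lem:infinite} and \ref{lem:realize}, $r'|\ol{A'}D''$ is realized in $M'$.

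So assume the dimension is finite. Let $N=D[\ol{A}]\seq M$, and extend $f\cup\sigma$ to an isomorphism from $N$ onto some $N'\preceq M'$. By domination, a realization of $r|\ol{A}D$ also realizes $r|N$. Thus $w(y/N)>0$ for some $y\in s(M)$, by Lemma \ref{lem:realize}. Adding $y$ to a tuple which attains $\dim_{r,s}(N/A)$, we see that $\dim_{r,s}(M/A)>\dim_{r,s}(N/A)$. Therefore
\begin{equation}\label{eq:gap}
\dim_{r',s'}(M'/A')>\dim_{r',s'}(N'/A').\tag{$\dagger\dagger$}
\end{equation}

Let $w'$ denote $r'$-weight. Toward a contradiction, suppose $w'(y/N')=0$ for every $y\in s'(M')$. Given such a $y$, choose a countable closed subset of $N'$ which contains the domain of $s'$ and on which $\tp(y/N')$ is based. Let $J\seq N'$ be an infinite Morley sequence in the type of $y$ over this set. Then $J\seq s'(N')$ and $y\ind_J N'$, and so $w'(y/\ol{A'}J)=0$. By Lemma \ref{lem:open}, a finite part of $J$ suffices for this. Consequently, for every finite tuple $\bar y$ from $s'(M')$ there is a finite tuple $\bar z$ from $s'(N')$ with $w'(\bar y/\ol{A'}\bar z)=0$, and hence $w'(\bar y/\ol{A'})\leq w'(\bar z/\ol{A'})$. This contradicts \eqref{eq:gap}. By Lemma \ref{lem:realize}, $r'|N'$ is realized in $M'$.
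\end{proof}

\section{Local approximation by regular types}\label{sec:local}

Throughout this section, we assume that $\sigma$ preserves dimensions. Our goal is the following extension property.

\begin{theorem}\label{thm:extend}
For every $f\in\F$ and $c\in M$, some extension of $f$ in $\F$ has $c$ in its domain.
\end{theorem}

Fix $f$ and $c$. There is no forking chain of length $\omega_1$ for the type of $c$, and $\F$ is closed under unions of countable chains. So, using Lemma \ref{lem:F}$(a)$, we may extend $f$ to some $f_0\in\F$, whose domain $D_0$ is an a-model, such that
\[
c\ind_{D_0}\dom g\quad\text{for all $g\in\F$ extending $f_0$.}
\]
Let $p_c$ be the global nonforking extension of $\tp(c/D_0)$, and fix a countable closed set $E_0\seq D_0$ on which it is based. A \textbf{stage} is an a-model which is the domain of some $g\in\F$ extending $f_0$. Since small subsets of $\ol{A}$ can be added to domains, $c$ realizes $p_c|\ol{A}D$ for every stage $D$.

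\subsection{Available types}

We isolate the property of $p_c$ that we just observed.

\begin{definition}
A global type $q$ is \textbf{available} if, for every stage $D$ and every $E_0$-conjugate $q'$ of $q$ which is based on $D$, the type $q'|\ol{A}D$ is realized in $M$.
\end{definition}

Thus $p_c$ is available, and availability is invariant under automorphisms fixing $E_0$.

\begin{lemma}\label{lem:avail}$~$
\begin{enumerate}[$(a)$]
\item Suppose that, for every finite $\Delta$, the global type $q$ has the same $\Delta$-part as some available type. Then $q$ is available.
\item Suppose the global type $t$ is non-orthogonal to an available type, and $F$ is countable. Then $t|F$ extends to a non-algebraic available type.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(a)$. The hypothesis passes to $E_0$-conjugates. So it suffices to assume that $q$ is based on a stage $D$ and to realize $q|\ol{A}D$. Choose a countable $E$, with $E_0\seq E\seq D$, on which $q$ is based. Given $\Delta$, let $q_\Delta$ be an available type with the same $\Delta$-part as $q$. Conjugating over $E$, which fixes $q$, we may assume that $q_\Delta$ is based on $D$. Then $q_\Delta|\ol{A}D$ is realized in $M$, and hence so is the $\Delta$-part of $q|\ol{A}D$. Now apply Lemma \ref{lem:closed}.

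Part $(b)$. Let $q$ be available and non-orthogonal to $t$. Take an a-model $H\preceq\U$ which contains $E_0F$ and on which $q$ and $t$ are based. By Fact \ref{fact:amod}$(c)$, there are $a\models q|H$ and $b\models t|H$ which are dependent over $H$. So $\psi(a,b,m)$ holds for some $m\in H$ and some formula with $\psi(x,b,m)\notin q$. Conjoining with the negation of the $q$-definition of $\psi$, we may assume that no instance $\psi(x,b_1,m)$ belongs to $q$. Let $b'\in H[a]$ realize $\tp(b/Fma)$. Then $\psi(a,b',m)$ holds, and so $b'\notin H$. Hence the global nonforking extension $t'$ of $\tp(b'/H)$ is a non-algebraic extension of $t|F$.

We show that $t'$ is available. Choose a countable closed $E$ with $E_0\seq E\seq H$ and $ab'\ind_E H$. Then $q$ and $t'$ are based on $E$, and $a$ dominates $b'$ over $E$ by Fact \ref{fact:amod}$(b)$. Let $\alpha$ be an automorphism over $E_0$ such that $\alpha t'$ is based on a stage $D$. Composing with an automorphism which fixes $E_0$ and a countable base of $\alpha t'$ in $D$, we may assume $\alpha E\seq D$. Since $q$ is available, some $a''\in M$ realizes $\alpha q|\ol{A}D$. Choose $b''\in M$ with $a''b''\equiv_{\alpha E}\alpha(ab')$. From $a''\ind_{\alpha E}\ol{A}D$ we get $b''\ind_{\alpha E}\ol{A}D$. So $b''$ realizes $\alpha t'|\ol{A}D$.
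\end{proof}

These two closure properties substitute for superstability in the usual construction of a regular type by minimizing rank.

\begin{lemma}\label{lem:regular}
Suppose the global type $t$ is non-orthogonal to an available type, and $F$ is countable. Then $t|F$ extends to a regular available type.
\end{lemma}

\begin{proof}
Let $Y_0$ be the set of non-algebraic available types extending $t|F$. It is nonempty by Lemma \ref{lem:avail}$(b)$. Let $\Delta_0\seq\Delta_1\seq\ldots$ be finite sets exhausting the formulas $\varphi(x,y)$, where $x$ is the variable of $t$. Given $Y_n\neq\emptyset$, choose $q_n\in Y_n$ of least $R_{\Delta_n}$-rank, let $\chi_n\in q_n$ be as in Fact \ref{fact:local}$(b)$ for $\Delta_n$, and set $Y_{n+1}=\{q\in Y_n:\chi_n\in q\}$. All members of $Y_{n+1}$ have the same $\Delta_n$-part as $q_n$.

The union of the $\Delta_n$-parts of the $q_n$ is therefore a global type $r$. It extends $t|F$, contains every $\chi_n$, and is non-algebraic. It is available by Lemma \ref{lem:avail}$(a)$. By construction, $r$ is the only member of $Y_0$ which contains every $\chi_n$.

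Let $E\supseteq F$ be a countable closed set which contains the parameters of the $\chi_n$ and on which $r$ is based. Let $u\neq r$ be a global extension of $r|E$, and choose a countable $F'\supseteq E$ with $u|F'\neq r|F'$. If $u$ were non-orthogonal to $r$, then Lemma \ref{lem:avail}$(b)$ would extend $u|F'$ to a non-algebraic available type. This would be a member of $Y_0$, different from $r$, containing every $\chi_n$. Thus $r|E$ is orthogonal to all of its forking extensions, and so $r$ is regular.
\end{proof}

\subsection{Induction on local rank}

The induction runs over a class of types which contains the available types and is also closed under taking a type on top of an available one.

\begin{definition}
A global type $p$ is \textbf{controlled} if every global type which is non-orthogonal to $p$ is non-orthogonal to some available type.
\end{definition}

Available types and algebraic types are controlled, and being controlled is invariant under automorphisms fixing $E_0$.

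\begin{proposition}\label{prop:approx}
Let $p$ be a controlled type based on a stage $D$, and let $\Delta$ be finite. Then the $\Delta$-part of $p|\ol{A}D$ is realized in some stage containing $D$.
\end{proposition}

\begin{proof}
We argue by induction on $k=R_\Delta(p)$, for all $p$ and $D$ simultaneously. By Fact \ref{fact:local}$(b)$, there is a countable closed set $F$, with $E_0\seq F\seq D$, on which $p$ is based and such that
\begin{equation}\label{eq:F}
\text{every global extension of $p|F$ has the $\Delta$-part of $p$ or has rank less than $k$.}\tag{$\ast$}
\end{equation}
Let $d\in D$ realize $p|F$. If $\tp(d/\U)$ has the $\Delta$-part of $p$, we are done. Otherwise, $\tp(d/\U)$ is a controlled extension of $p|F$ of rank less than $k$. Among all controlled global extensions of $p|F$ of rank less than $k$, choose one, $t$, whose rank $\ell$ is maximal. Let $z=\cb_\Delta(t)$.\medskip

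\noindent\textit{Claim 1.} $\tp(z/F)$ extends to a regular available type.

\noindent\textit{Proof.} Let $y\models t|\ol{Fz}$, so that $y\models p|F$. If $y\ind_F z$, then $t$ and $p$ agree on $\ol{Fz}$, and so they have the same $\Delta$-part by Fact \ref{fact:local}$(a)$. This is impossible, since $\ell<k$. Therefore $p$ is non-orthogonal to the global nonforking extension of $\tp(z/F)$. As $p$ is controlled, Lemma \ref{lem:regular} applies to this extension.\clqed\medskip

Let $r$ be given by Claim 1. Conjugating over $F$, we may assume that $r$ is based on $D$. Since $r$ is available, some $e\in M$ realizes $r|\ol{A}D$. By Proposition \ref{prop:transfer} and Lemma \ref{lem:F}$(b)$, the model $D_1=D[e]$ is a stage.

We have $e\equiv_F z$, so $t$ has an $F$-conjugate $t'$ with $\cb_\Delta(t')=e$. Conjugating over $Fe$, we may assume that $t'$ is based on $D_1$. Then $t'$ is controlled, extends $p|F$, and has rank $\ell<k$. By induction, the $\Delta$-part of $t'|\ol{A}D_1$ is realized in a stage containing $D_1$. It remains to show that $t'|\ol{A}D$ and $p|\ol{A}D$ have the same $\Delta$-part.

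Let $p'$ be the global nonforking extension of $t'|D$, and let $y\models t'|\ol{A}D_1$. We have $y\ind_{D_1}\ol{A}$, and $D_1\ind_D\ol{A}$ by domination. So $y\ind_D\ol{A}$, that is, $t'|\ol{A}D=p'|\ol{A}D$.\medskip

\noindent\textit{Claim 2.} $p'$ is controlled.

\noindent\textit{Proof.} Let $v$ be a global type orthogonal to all available types. Then $v$ is orthogonal to $r$ and, since $t'$ is controlled, to $t'$. We show that it is orthogonal to $p'$. Let $H\supseteq D$ be an a-model on which $v$ is based, and suppose $y_1\models p'|H$ and $b\models v|H$. Choose a copy $(e_1,D_2)$ of $(e,D_1)$ such that $y_1e_1D_2\equiv_D yeD_1$ and $y_1D_2\ind_D H$. Then $e_1\models r|H$, so $e_1\ind_H b$, and hence $e_1\ind_D Hb$. By domination, $D_2\ind_D Hb$, and so $b\models v|HD_2$. Now $y_1$ realizes the restriction to $HD_2$ of a $D$-conjugate of $t'$ based on $D_2$. This conjugate is controlled, and therefore orthogonal to $v$. So $y_1\ind_{HD_2}b$, and by transitivity $y_1\ind_H b$. We conclude by Fact \ref{fact:amod}$(c)$.\clqed\medskip

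Finally, $\cb_\Delta(p')\in D$, whereas $\cb_\Delta(t')=e\notin D$ since $r$ is non-algebraic. So $t'$ is an extension of $p'|D$ whose $\Delta$-part differs from that of $p'$. By Fact \ref{fact:local}$(b)$, $R_\Delta(p')>R_\Delta(t')=\ell$. But $p'$ is a controlled extension of $p|F$. By maximality of $\ell$, its rank is not less than $k$. Thus $p'$ has the $\Delta$-part of $p$ by \eqref{eq:F}, as desired.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extend}]
The type $p_c$ is controlled and is based on the stage $D_0$. Fix a finite $\Delta$. By Proposition \ref{prop:approx}, there are $g\in\F$ extending $f_0$ and $d\in\dom g$ realizing the $\Delta$-part of $p_c|\ol{A}D_0$. Then $g(d)$ realizes the $\Delta$-part of $f_0(p_c)|\ol{A'}f_0(D_0)$. By Lemma \ref{lem:closed}, applied in $(M',A')$, this type is realized by some $c'\in M'$. Since $c\models p_c|\ol{A}D_0$, we have $f_0\cup\{(c,c')\}\in\F$.
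\end{proof}

\section{Types in a stable structure with a new predicate}\label{sec:main}

We can now prove the main results. The first contains Theorem \ref{B}.

\begin{theorem}\label{thm:main}
Let $T$, $(M,A)$, $(M',A')$ and $\sigma$ be as in Theorem \ref{B}. The following are equivalent.
\begin{enumerate}[$(i)$]
\item $\sigma$ is $L_P$-elementary.
\item A type over $\ol{A}$ is realized in $M$ if and only if its image under $\sigma$ is realized in $M'$.
\item $\sigma$ preserves dimensions.
\item $\F$ is a back-and-forth system between $M$ and $M'$.
\end{enumerate}
Moreover, in this case every map in $\F$ is $L_P$-elementary.
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. A type over $\ol{A}$ has the form $p|\ol{A}$, with $p$ based on a countable closed $B\seq\ol{A}$. By Lemma \ref{lem:closed}, its realizations are defined by a partial $L_P$-type over $B$, whose image under $\sigma$ defines the realizations of $\sigma p|\ol{A'}$. Now apply saturation.

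$(ii)\Rightarrow(iii)$. For any gauge $(r,s)$, the number $\dim_{r,s}(M/A)$ depends only on which types over $\ol{A}$ are realized in $M$.

$(iii)\Rightarrow(iv)$. Apply Theorem \ref{thm:extend} to $\sigma$ and to $\sigma^{-1}$.

$(iv)\Rightarrow(i)$. If $f\in\F$ and $x\in\dom f$, then $x\in A$ if and only if $f(x)\in A'$, because $f\cup\sigma$ is an injective map. So $\F$ is a back-and-forth system for $L_P$, and its members are $L_P$-elementary. They include all finite restrictions of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $M^+$ be an expansion of $(M,A)$ by relations on $A$ (possibly none). Each formula involves finitely many symbols, and equality of strong types passes to reducts. So we may assume that the language is countable.

For every $L$-formula $E(x,x',w)$ and every $n$, the tuples $a$ and $b$ satisfy the $L_P$-formula which says: for all $w\in P$, if $E(\cdot,\cdot,w)$ is an equivalence relation with at most $n$ classes, then $E(a,b,w)$. Thus the hypothesis persists in elementary extensions of $M^+$, and we may assume that $M^+$ is $\kappa$-saturated.

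Take $(M',A')=(M,A)$ and let $\sigma$ be the identity, which preserves dimensions. By Theorem \ref{thm:main}, $\F$ is a back-and-forth system. Its members preserve $P$ and fix every element of $A$ in their domain. So they preserve all relations on $A$, and are therefore elementary in $M^+$. Since $a\equiv_{\ol{A}}b$, the map $am\mapsto bm$ belongs to $\F$ for every finite tuple $m$ from $A$.
\end{proof}

\begin{corollary}\label{cor:se}
If $M$ is stable and $A\seq M$, then $A$ is stably embedded in $(M,A)$.
\end{corollary}

\begin{proof}
We may assume that the language is countable and that $(M,A)$ is a monster model of its theory. Let $X\seq A^n$ be $L_P$-definable over a finite tuple $a$. Choose a countable $A_0\seq A$ with $a\ind_{A_0}A$. If $\alpha$ is an automorphism of $(M,A)$ fixing $\ol{A_0}$, then $\alpha a\equiv_{\ol{A}}a$ by stationarity, and so $\alpha X=X$ by Theorem \ref{A}. Thus $X$ has boundedly many conjugates over $A_0$ in $(M,A)$, and hence finitely many. Belonging to exactly the same conjugates is a finite equivalence relation on $A^n$, which is $L_P$-definable over $A_0$. Now $X$ is a union of classes, and each class is definable over $A_0$ and any one of its members.
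\end{proof}

\section{Applications}\label{sec:app}

\subsection{Pairs of models}

\begin{proof}[Proof of Theorem \ref{C}]
We may assume that $T$ is countable and has infinite models. Let $\Phi$ be the set of formulas of the displayed form. Up to equivalence, it is closed under Boolean combinations. By compactness, it suffices to show that if $(M,A)$ and $(M',A')$ are elementary pairs, and $a\in M$ and $a'\in M'$ satisfy the same formulas of $\Phi$, then $a$ and $a'$ have the same $L_P$-type.

Passing to elementary extensions, we may assume that both pairs are special models of the same cardinality $\mu$, where $\mu$ has cofinality at least $\kappa$. In particular, they are $\kappa$-saturated. (See \cite[Section 10.4]{Hodges} for the facts on special models used here.) Equip $A$ with a relation for each $S_\varphi(z)$, and a relation $\psi(a,z)$ for each $L$-formula $\psi$. Equip $A'$ likewise, using $a'$. These two structures are elementarily equivalent by hypothesis. They are special of cardinality $\mu$, and so there is an isomorphism $\sigma$ between them. Then $\sigma\cup\{(a,a')\}$ is $L$-elementary. Since $A$ is a model, $\sigma$ extends uniquely to $\ol{A}=A^{\eq}$.

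We verify Theorem \ref{thm:main}$(ii)$. It suffices to consider a real tuple $b\in M$. Its type over $A$ is definable over $A$. So, as in Lemma \ref{lem:closed}, its realizations are defined by countably many formulas $\forall w\in P\,\varphi(y,w,m)$, with $m\in A$, and we may assume this set is closed under conjunction. For each of them $S_\varphi(m)$ holds in $(M,A)$, and therefore $S_\varphi(\sigma m)$ holds in $(M',A')$. By saturation, $\sigma(\tp(b/A))$ is realized in $M'$. The other direction is symmetric. By Theorem \ref{thm:main}, the map $a\mapsto a'$, which belongs to $\F$, is $L_P$-elementary.
\end{proof}

\subsection{Indiscernible sets}

\begin{proof}[Proof of Theorem \ref{D}]
For the first statement, we must show that any two $n$-tuples of distinct elements of $I$ have the same $L_P$-type. So we may assume that the language is countable and that $(M,I)$ is $\kappa$-saturated. Let $p$ be the global average type of $I$, and let $B_0\seq\ol{I}$ be the algebraic closure of its canonical base. Then $I$ is a $B_0$-independent set of realizations of $p|B_0$. Hence any permutation of $I$ extends to an elementary permutation $\sigma$ of $\ol{I}$ fixing $B_0$. By Theorem \ref{thm:main}, it suffices to show that $\sigma$ preserves dimensions. Let $r$ be regular and non-orthogonal to $\ol{I}$.

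If $r$ is non-orthogonal to $p$, choose a gauge $(r,s)$ with $s\in S(B_0)$. Then $\sigma s=s$, and $\sigma r$ is non-orthogonal to $r$ by Fact \ref{fact:amod}$(e)$. So the two dimensions are equal.

Suppose $r$ is orthogonal to $p$, and let $(r,s)$ be any gauge, with $s\in S(B)$. We claim that $\dim_{r,s}(M/I)=\infty$. The same will then hold for $(\sigma r,\sigma s)$, since $\sigma r$ is also orthogonal to $p$. We may enlarge $B$ to contain $B_0$ when choosing the gauge, and then conjugate over $B$ so that $r$ is based on $M$. Given a finite tuple $\bar y$ from $s(M)$, let $D\preceq M$ be a small a-model which contains $B\bar y$ and on which $r$ is based. Choose a small $I_0\seq I$ with $D\ind_{B_0I_0}I$. Then $I\setminus I_0$ is an independent set of realizations of $p|DI_0$. By orthogonality, any realization of $r|DI_0$ in $M$ realizes $r|\ol{I}D$. Lemma \ref{lem:realize} now gives $y\in s(M)$ with $w(y/\ol{I}D)>0$, and so $w(\bar yy/\ol{I})>w(\bar y/\ol{I})$. This proves the claim.

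For the second statement, recall that in an uncountable saturated structure in a countable language, every elementary permutation of a stably embedded $\emptyset$-definable set extends to an automorphism \cite[Appendix, Lemma 1]{CH}. This applies to $I$ by Corollary \ref{cor:se}.
\end{proof}

We finish by noting that an indiscernible set can therefore carry any stable structure.

\begin{corollary}
Let $I$ be an infinite indiscernible set in a stable structure $M$, and let $\cQ$ be a stable structure with universe $I$. Then the expansion of $(M,I)$ by $\cQ$ is stable.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:se} and Theorem \ref{D}, $I$ is stably embedded in $(M,I)$ and its induced structure is that of a pure set. Conant, d'Elb\'ee, Halevi, Jimenez and Rideau-Kikuchi \cite[Theorem A]{CdHJR} proved that a stable theory remains stable when the induced structure on a stably embedded $\emptyset$-definable set is expanded to a stable structure. So it suffices to show that $(M,I)$ is stable.

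Assume that the language is countable and that $(M,I)$ is a monster model of its theory. Let $C\seq M$ have size $\lambda=\lambda^{\aleph_0}$. By stable embeddedness, there is $I_0\seq I$ of size at most $\lambda$ such that every permutation of $I$ fixing $I_0$ is $L_P$-elementary over $C$. Fix a countably infinite $J\seq I\setminus I_0$. Any finite tuple $a$ is independent from $I$ over $C$ together with a countable subset of $I$. Moving $a$ by an automorphism of $(M,I)$ over $C$, we may assume that $a\ind_{CI_0J}I$. For such tuples, the $L$-type over $\ol{CI_0J}$ determines the $L$-type over $\ol{CI}$. By Theorem \ref{A}, this in turn determines the $L_P$-type over $C$. So there are at most $\lambda$ such types.
\end{proof}

\end{document}
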